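\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{listings}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\Ot}{\widetilde O}
\newcommand{\sample}{\mathop{\rm sample}}
\newcommand{\lex}{\mathop{\rm lex}}

\begin{document}

\title{All Maximal Bicliques, and All Maximal Independent Sets of Clique-Free Graphs,\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give Las Vegas algorithms that list maximal independent sets of dense graphs in much less time per set than it takes to read the graph. For $n$-vertex bipartite graphs the delay is $O(n^{1+\epsilon})$, for any $\epsilon>0$, after polynomial preprocessing. The same bound follows for maximal bicliques of arbitrary graphs, for closed itemsets, and for formal concepts, where the best previous bounds were quadratic. For any graph with chromatic number $\chi$ and $M$ maximal independent sets, our total time is $n^{O(1)}+Mn^{1+\epsilon}(\chi\log 2M)^{O(1)}$. This is almost linear in the output size $nM$ for every graph family that excludes a fixed clique, and hence for every proper subgraph-closed family. On a word RAM, we also obtain truly subquadratic time per set for all such families, however large $M$ is.
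\end{abstract}

\section{Introduction}

We study the time needed, per output, to list all maximal independent sets of a graph with $n$ vertices and $m$ edges. The $O(nm)$ algorithm of Tsukiyama et al.~\cite{TIAS} has many descendants, among them~\cite{CN,JYP,MU,CR}. Makino and Uno~\cite{MU} reduced the work per set to one matrix multiplication. Comin and Rizzi~\cite{CR} reached $O(n^{2.094})$ after polynomial preprocessing, by treating many sets at once. Both methods compute $n^2$ numbers per set, so no progress on matrix multiplication can make them subquadratic. Eppstein~\cite{Epp} broke the quadratic bound for sparse graphs, with time $O(n)$ per set in minor-closed families and $O(n^{2-1/k})$ in $k$-orientable graphs. His constants are exponential in $k$. He asked whether this dependence can be reduced, and to which non-sparse classes such results extend.

The most heavily studied dense case is that of bipartite graphs. It is equivalent to listing the maximal bicliques of a graph, the closed itemsets of a database, or the concepts of a formal context, and it includes listing the faces of a polytope from its vertex--facet incidences; see, e.g.,~\cite{Alexe,GNS,KP,NR,Titanic,Charm}. Here one can achieve $O(n^2)$ time per set by storing all the sets~\cite{NR,GNS}. Later work exploits special degree sequences~\cite{Dam} or improves worst-case guarantees~\cite{WYL}, but we know of no earlier bound of $O(n^{2-\delta})$ per set for all bipartite graphs.

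We reduce the exponent for bipartite graphs from $2$ to $1+\epsilon$ (Theorem~\ref{thm:bip}). Up to the $\epsilon$ this is optimal for explicit output, since every set may have $n/2$ vertices. We then obtain the same exponent for all graphs, apart from a factor polynomial in the chromatic number and in the logarithm of the number $M$ of sets (Theorem~\ref{thm:chi}). For $K_r$-free graphs the total time is $n^{O(1)}+Mn^{1+\epsilon}(\log 2M)^{O(r)}$, almost linear in the size $nM$ of the output written as bit vectors (Corollary~\ref{cor:kr}). The logarithmic factor matters when $M$ is exponential in a power of $n$. Treating that case by word-level parallelism, we obtain time $n^{2-\Omega(1/r)}$ per set for all $M$ (Theorem~\ref{thm:subq}). Thus subquadratic time per set, known for sparse subgraph-closed families, is attainable in every subgraph-closed family except possibly the family of all graphs. Unlike reverse search~\cite{AF}, our algorithms use randomness and store their output.

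The main obstacle is that each set gives rise to about $n$ candidates for further sets, and we cannot afford to write the candidates down. We work instead with short linear sketches of them, which rectangular matrix multiplication supplies in bulk. Beyond the bipartite case we must also decide whether a candidate dominates the graph without seeing it. We develop a data structure and a sampling procedure for this purpose.

\section{Batched Products}

Throughout, $G$ has vertices $1,\dots,n$, with $n\ge2$, and has $M$ maximal independent sets. We write $N(Z)$ for the set of vertices with a neighbor in $Z$, and $Z+x$ and $Z-x$ for $Z\cup\{x\}$ and $Z\setminus\{x\}$. Logarithms are binary. We fix $\epsilon>0$. Hidden constants and the degrees of additive $n^{O(1)}$ terms may depend on $\epsilon$, and we absorb powers of $\log n$ into $n^\epsilon$ by starting from a smaller $\epsilon$. Operations on pointers and counters take constant time. Except where a word RAM is specified, all other arithmetic is on $O(\log n)$-bit integers.

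By a \emph{product} we mean the product of an $n\times n$ matrix with entries in $\{0,\dots,n\}$ and a $0$--$1$ vector. Smaller matrices are padded with zeros. One product takes quadratic time, but many products with the same matrix are far cheaper. Comin and Rizzi~\cite{CR} introduced this kind of batching into clique listing. We need much larger batches than theirs.

The tool is a theorem of Lotti and Romani~\cite{LR} (see also~\cite{HP}): if $\omega(1,1,\beta)$ is the exponent for multiplying an $n\times n$ matrix by an $n\times n^\beta$ matrix over $\mathbb Q$, then $\omega(1,1,\beta)-\beta\to1$ as $\beta\to\infty$.

\begin{lemma}
\label{lem:batch}
There is an integer $\beta=\beta(\epsilon)$ such that $n^\beta$ products with a common matrix can be computed by a straight-line program of $O(n^{\beta+1+\epsilon})$ operations on $O(\log n)$-bit integers. Hence any $q$ products with a common matrix take time $n^{O(1)}+O(qn^{1+\epsilon})$.
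\end{lemma}

\begin{proof}
Choose $\beta$ with $\omega(1,1,\beta)<\beta+1+\epsilon$. For some constant $a\ge2$, a bilinear algorithm with rational coefficients then multiplies $a\times a$ by $a\times a^\beta$ matrices using at most $a^{\beta+1+\epsilon}$ multiplications. Clear its denominators, apply it recursively, and divide by the accumulated factor at the end. The recursion has depth $O(\log n)$, so all numbers have $O(\log n)$ bits. For the second claim, split the vectors into batches of $n^\beta$; only the last batch can be incomplete.
\end{proof}

Our aim is therefore to use few products per set, and to arrange them in polynomially many groups with one matrix per group.

\section{Basic Generation Algorithm}

Let $I$ be an independent set. A \emph{residue} of $I$ is a set $I\setminus N(Z)$, where $Z$ is any independent set of $G$. Although there may be vastly more than $M$ choices of $Z$, they leave few residues.

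\begin{lemma}
\label{lem:count}
An independent set has at most $M$ residues. An induced subgraph has at most $M$ maximal independent sets. An induced matching has at most $\log M$ edges.
\end{lemma}

\begin{proof}
The set $Z\cup(I\setminus N(Z))$ is independent, and any maximal independent set containing it meets $I$ in exactly $I\setminus N(Z)$. Likewise, a maximal independent set of $G[U]$ is the intersection of $U$ with any maximal independent set of $G$ containing it. Finally, a matching with $q$ edges has $2^q$ maximal independent sets.
\end{proof}

Suppose that $G$ is properly colored, with color classes $V_1,\dots,V_k$. Write $S_i=S\cap V_i$ for a vertex set $S$, and put
\[
D_i(Z)=V_i\setminus N(Z),\qquad G_c=G[V_1\cup\dots\cup V_c].
\]
Whereas Tsukiyama et al.\ add one vertex at a time to the graph, we add one color class at a time. In stage $c$ we pass from $G_{c-1}$ to $G_c$. For an independent set $P$ of $G_{c-1}$, let $P^+=P\cup D_c(P)$. Every maximal independent set $S$ of $G_c$ equals $(S\setminus V_c)^+$.

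For such an $S$ and a vertex $x\in V_c\setminus S$, let $T=S\setminus N(x)$. We call the pair $(S,x)$ \emph{productive} if every vertex of $G_{c-1}$ belongs to $T$ or has a neighbor in $T+x$.

\begin{lemma}
\label{lem:gen}
The maximal independent sets of $G_c$ are exactly the sets generated by the following two rules.
\begin{enumerate}
\item If $P$ is a maximal independent set of $G_{c-1}$, generate $P^+$.
\item If $P^+$ has been generated and $(P^+,x)$ is productive, generate $(P\setminus N(x))^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every set of the form $P^+$ is independent and dominates $V_c$. A set generated by the first rule clearly dominates $G_{c-1}$. A set generated by the second contains $T+x$, where $T=P^+\setminus N(x)$, so it too dominates $G_{c-1}$.

Conversely, let $P^+$ be a maximal independent set of $G_c$. We use downward induction on $|P|$. The set $P$ is a maximal independent set of $G_{c-1}-N(D_c(P))$. Choose an inclusion-minimal $Z\subseteq D_c(P)$ for which $P$ is a maximal independent set of $G_{c-1}-N(Z)$. If $Z$ is empty, the first rule applies.

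Otherwise take $x\in Z$, and extend $P$ to a maximal independent set $Q$ of $G_{c-1}-N(Z-x)$. Minimality of $Z$ gives $Q\ne P$. Maximality of $P$ in $G_{c-1}-N(Z)$ gives $Q\setminus P\subseteq N(x)$. Thus $P=Q\setminus N(x)$ and $x\notin Q^+$. Since $Q^+$ contains $Q\cup(Z-x)$, it is a maximal independent set of $G_c$, and by induction it is generated. The set $(Q^+\setminus N(x))+x$ contains $P\cup Z$, so $(Q^+,x)$ is productive.
\end{proof}

\begin{lstlisting}[float=t,caption={Generating maximal independent sets one color class at a time.},label=lst:basic]
def generate(G):
    found = $\{\emptyset\}$
    for $c=1,\dots,k$:
        wave = seen = found
        while wave is nonempty:
            new = all sets $P\setminus N(x)$ with $P$ in wave and $(P^+,x)$ productive
            wave = new $\setminus$ seen
            seen = seen $\cup$ wave
        found = all sets $P^+$ with $P$ in seen
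    return found
\end{lstlisting}

Listing~\ref{lst:basic} applies these rules in waves. The second rule strictly shrinks $P$, so each stage has at most $n+1$ waves. It examines at most $nM$ pairs. Two costs remain to be controlled: recognizing sets that have been seen before, and deciding which pairs are productive. For bipartite graphs only the first arises.

\section{Bipartite Independent Sets}

Let $G$ have sides $A$ and $B$. For $Y\subseteq A$ and $C\subseteq B$, write $D(Y)=B\setminus N(Y)$ and $X(C)=A\setminus N(C)$. The residues of $B$ are the sets $D(Y)$, and $C\mapsto C\cup X(C)$ is a bijection from these residues to the maximal independent sets.

A single product gives one bit of a linear hash of $C\setminus N(a)$, for all $a\in A$ simultaneously. Hashing is a familiar way to find duplicate closed itemsets~\cite{Charm}. However, distinguishing $M$ sets takes about $\log M$ bits, and $\log M$ can be linear in $n$. We avoid this factor by showing that, when long hashes are needed, proportionally fewer vertices $a$ have to be tried.

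Order the subsets of $A$ by letting $Y\prec Y'$ if $|Y|<|Y'|$, or if the sizes agree and the least vertex of the symmetric difference lies in $Y$. The \emph{key} of a residue $C$ is the $\prec$-least $Y$ with $D(Y)=C$. Levelwise search over minimal generators is used in the Titanic algorithm~\cite{Titanic}. Order-based choices of representative generators, and closure properties like the next lemma, are studied in~\cite{Dong,Ham}.

\begin{lemma}
\label{lem:keys}
Every subset of a key is a key.
\end{lemma}

\begin{proof}
Let $Y+a$ be a key with $a\notin Y$, and suppose $Y'\prec Y$ has $D(Y')=D(Y)$. Then $D(Y'+a)=D(Y+a)$. Either $Y'+a$ has fewer vertices than $Y+a$, or the two have equal size and the same symmetric difference as $Y'$ and $Y$. In both cases $Y'+a\prec Y+a$, a contradiction.
\end{proof}

Let $\mathcal K_t$ be the family of keys of size $t$. Given $\mathcal K_t$, we order $A$ greedily. Put $\mathcal K^0_t=\mathcal K_t$. For $i\ge1$, let $a_i$ be an unused vertex lying in as many members of $\mathcal K_t^{i-1}$ as possible, and let $\mathcal K_t^i$ consist of the members of $\mathcal K_t^{i-1}$ that avoid $a_i$. The \emph{candidates} at level $t$ are the sets $Y+a_i$ with $Y\in\mathcal K_t^i$.

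\begin{lemma}
\label{lem:cand}
Every key of size $t+1$ is a candidate at level $t$. Moreover $|\mathcal K_t^i|\le(1-t/n)^i|\mathcal K_t|$, and the number of candidates is $O(n|\mathcal K_t|/(t+1))$.
\end{lemma}

\begin{proof}
If $a_i$ is the first vertex of a key $Z$ of size $t+1$ in the greedy order, then $Z-a_i\in\mathcal K_t^i$ by Lemma~\ref{lem:keys}. Each member of $\mathcal K_t^{i-1}$ consists of $t$ unused vertices, so $a_i$ lies in at least a $t/n$ fraction of them. Summing the resulting geometric series bounds the number of candidates when $t\ge1$. For $t=0$ there are at most $n$.
\end{proof}

Let $h_s=6s\lceil\log(n+1)\rceil$, and let $H$ be a uniformly random $0$--$1$ matrix with $h_{n+1}$ rows and with columns indexed by $B$. The \emph{signature} of $C\subseteq B$ is $H\mathbf 1_C$ modulo~$2$.

For each residue $C$ found so far we keep a record of its key, its size, its signature, and the bit vectors of $C$ and $X(C)$. The signatures are stored in a binary trie, each node of which points to some record below it. Whenever we create a record we report $C\cup X(C)$. We begin with the residue $B$, whose key is empty, and perform the following steps for $t=0,1,\dots$ until $\mathcal K_t$ is empty.

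\begin{enumerate}
\item For each candidate $Z$, compute $|D(Z)|$ and the first $h_{t+1}$ bits of the signature of $D(Z)$. Group the candidates by these bits.
\item If the bits of a group are a prefix of a stored signature, assign a corresponding record to the group. Otherwise take the $\prec$-least candidate $Z$ in the group, create a record for $D(Z)$ with key $Z$, and assign that record to the group.
\item For each candidate $Z$, with assigned residue $C$, check that $Z\subseteq X(C)$ and $|D(Z)|=|C|$. If a check fails, run the algorithm of~\cite{TIAS} instead, skipping the sets already reported.
\end{enumerate}

\begin{theorem}
\label{thm:bip}
The maximal independent sets of a bipartite graph can be listed, each exactly once, in expected time $n^{O(1)}+O(Mn^{1+\epsilon})$ and space $n^{O(1)}+O(Mn\log n)$. With probability at least $1-n^{-4}$, the algorithm has delay $O(n^{1+\epsilon})$ after polynomial preprocessing.
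\end{theorem}

\begin{proof}
Distinct records have distinct signatures, so the reported sets are always distinct maximal independent sets. Suppose inductively that, when level $t$ begins, the records are those of the keys of size at most $t$. The condition $Z\subseteq X(C)$ says that $C\subseteq D(Z)$, so a successful check proves $C=D(Z)$. If all checks succeed, two candidates therefore share a group exactly when they have the same residue, and a record is created exactly when this residue is new. The key of a new residue has size $t+1$, and by Lemma~\ref{lem:cand} it is the least candidate of its group. This maintains the induction. Whether or not a check fails, all sets are thus listed.

A check can fail only if, for some $s\ge1$, two different sets $D(Y)$ and $D(Y')$ with $|Y|,|Y'|\le s$ agree in their first $h_s$ signature bits. The probability of this is at most
\[
\sum_{s\ge1}(n+1)^{2s}\,2^{-h_s}\le\sum_{s\ge1}(n+1)^{-4s}\le n^{-4}.
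\]
The fallback takes time $O(n^3M)$, so its expected cost is negligible.

We now bound the time for level $t$. By maintaining a count for each vertex, we find the greedy order in time $O(n^2+(t+1)|\mathcal K_t|)$. Cut this order into blocks of $b=\lceil n/(t+1)\rceil$ vertices, numbered from~$0$. For each block, form a matrix with $h_{t+1}+1$ rows per vertex $a$ of the block. These rows are the first $h_{t+1}$ rows of $H$ and an all-ones row, each with the entries in $N(a)$ set to zero. Applied to $\mathbf 1_{D(Y)}$, this matrix gives the data of step~1 for all $Y+a$ with $a$ in the block. It has $b(h_{t+1}+1)=O(n\log n)$ rows, so applying it amounts to $O(\log n)$ products.

Block $j$ is needed only for the keys in $\mathcal K_t^{jb}$. For $t\ge1$, Lemma~\ref{lem:cand} gives $|\mathcal K_t^{jb}|\le e^{-j/2}|\mathcal K_t|$, and for $t=0$ there is only one block. Hence step~1 uses $O(|\mathcal K_t|\log n)$ products in all. Grouping by a trie, searching, comparing and checking take time $O((t+1)\log n)$ per candidate, which totals $O(|\mathcal K_t|\,n\log n)$.

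A new record needs $O(\log n)$ products, for its signature and for $X(C)$, and $O(n\log n)$ other work. We create and report records in batches of $n^\beta$. The whole algorithm has only polynomially many incomplete batches of products.

All the work at level $t$, other than creating records, is charged to sets that have already been reported. So there are bounds $p=n^{O(1)}$ and $\tau=O(n^{1+\epsilon})$ such that, if no check fails, the $i$th set is reported by time $p+i\tau$ and the algorithm stops by time $p+M\tau$. As in~\cite{CR}, we obtain the delay bound by holding reported sets in a queue and releasing the $i$th at time $p+i\tau$. The records, candidates and queue fit in the stated space.
\end{proof}

A \emph{biclique} of an arbitrary graph is a complete bipartite subgraph, not necessarily induced, with two nonempty sides.

\begin{corollary}
The bounds of Theorem~\ref{thm:bip}, with $M$ denoting one plus the number of outputs, hold for listing the maximal bicliques of any $n$-vertex graph. They also hold for the formal concepts, or the closed itemsets, of any binary matrix with $n$ rows and columns in total.
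\end{corollary}

\begin{proof}
The concepts of a matrix are its maximal all-ones submatrices, and its closed itemsets are their column sets. Concepts are therefore the maximal independent sets of the bipartite graph that joins a row to a column when their entry is zero. If the matrix is the adjacency matrix of a graph, each maximal biclique occurs as a concept twice, once for each order of its sides, and there are at most two other concepts. We report each biclique at its first occurrence, detected by a trie. The $i$th biclique is then reported no later than the $(2i+2)$th concept, and the queue argument applies again.
\end{proof}

We can also construct the Hasse diagram of the residues under inclusion, which is the concept lattice of~\cite{NR} and includes the face lattice of~\cite{KP} as a special case.

\begin{corollary}
The Hasse diagram can be built in expected time $n^{O(1)}+O(Mn^{1+\epsilon}\log 2M)$.
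\end{corollary}

\begin{proof}
List the residues, and draw new signatures of $2\lceil\log M\rceil+1$ bits until all are distinct. With one product per bit and per residue $C$, we identify all the residues $C\setminus N(a)$. Every residue covered by $C$ is among them. For a residue $C'\subsetneq C$, the vertices $a\in X(C')\setminus X(C)$ are exactly those with $C'\subseteq C\setminus N(a)\subsetneq C$. Thus $C$ covers $C'$ if and only if $C\setminus N(a)=C'$ for $|X(C')|-|X(C)|$ vertices $a$, which we test by counting.
\end{proof}

\section{Colored Domination}

We return to a graph with color classes $V_1,\dots,V_k$, where $k\le n$. In this section we build a data structure that answers the following \emph{query}: given a color $i$ and a short list of vertices forming an independent set $Z$, return a pointer to a record describing $D_i(Z)$. Apart from members of $Z$, this residue consists of the vertices of color $i$ that $Z$ fails to dominate. Lemma~\ref{lem:count} lets us keep a record for every residue we ever encounter. It is important to treat the colors separately, since the sets $V(G)\setminus N(Z)$ can be far more numerous.

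The structure has a positive integer parameter $\lambda$, which is a guess for $\log(nM)$. We use $\Ot$ to hide factors $(k\lambda\log 2n)^{O(1)}$ whose exponent is an absolute constant. A list is \emph{short} if it has length $\Ot(1)$. The structure may \emph{abort}, but it will never give a wrong answer.

We extract vertices from implicitly given sets by random isolation, as in Seidel's method for finding witnesses of Boolean matrix products~\cite{Sei}. For each $s=1,\dots,\lceil\log n\rceil+1$, choose $96\lambda^2$ vertex sets by including each vertex independently with probability $2^{-s}$. Let $\mathcal R$ be the resulting family. The \emph{sketch} of a vertex set $U$ is the vector
\[
\sigma(U)=\Bigl(\,\sum_{v\in U\cap R}v\Bigr)_{R\in\mathcal R}.
\]
A vertex $v$ is \emph{isolated from} $U$ if $U\cap R=\{v\}$ for some $R\in\mathcal R$. We call $\mathcal R$ \emph{good} if the following hold for all residues $C\ne C'$ of the same color class, and all vertices $x$ and $z$, where $U=(C\setminus C')\setminus N(x)$.
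\begin{enumerate}
\item $\sigma(C)\ne\sigma(C')$.
\item If $U\ne\emptyset$, some vertex is isolated from $U$.
\item If $U\ne\emptyset$ and $|U\cap N(z)|\ge|U|/(2\lambda)$, some neighbor of $z$ is isolated from $U$.
\end{enumerate}
This condition covers all residues of $G$, so it does not matter that our queries will depend on $\mathcal R$.

\begin{lemma}
\label{lem:good}
If $\lambda\ge\log(nM)$, then $\mathcal R$ is good with probability at least $1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
The first condition holds if some vertex is isolated from the symmetric difference of $C$ and $C'$. So each requirement follows from an event of this form: for fixed nonempty sets $W'\subseteq W$ with $|W'|\ge|W|/(2\lambda)$, some vertex of $W'$ is isolated from $W$. By Lemma~\ref{lem:count} there are at most $kM^2(1+n+n^2)\le3\cdot2^{3\lambda}$ such events.

One of our sampling rates $p$ satisfies $1/4<p|W|\le1/2$. A set drawn at that rate isolates a vertex of $W'$ with probability
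\[
|W'|\,p\,(1-p)^{|W|-1}\ge\frac1{2\lambda}\cdot\frac14\cdot\frac12=\frac1{16\lambda}.
\]
Each event thus fails with probability at most $e^{-6\lambda}$, and $3\cdot2^{3\lambda}e^{-6\lambda}\le2^{-\lambda}$.
\end{proof}

\noindent
The record for a residue $C$ holds the following items.
\begin{itemize}
\item Bit vectors for $C$ and $N(C)$.
\item The size and the sketch of $C$.
\item For every vertex $x$, the size and the sketch of $C\setminus N(x)$.
\end{itemize}
Given the bit vector of $C$, these can be computed with $|\mathcal R|+2$ products and $\Ot(n)$ other work. For example, the $R$-coordinates of all the sketches $\sigma(C\setminus N(x))$ come from the matrix whose $(x,v)$ entry is $v$ if $v\in R\setminus N(x)$ and zero otherwise. None of the matrices depends on $C$. For each color $i$, we keep the records in a trie indexed by their sketches. Initially it holds only the record for $V_i$.

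To permit batching, we serve many computations together. A \emph{task} is a computation that makes $\Ot(n)$ queries, each of which may depend on the answers to its earlier ones.

\begin{theorem}
\label{thm:ds}
The queries of $q$ tasks that do not depend on one another can be answered in total time $\Ot(n^{O(1)}+qn+\rho n^{1+\epsilon})$, where $\rho$ is the number of records created. At most $kM$ records are created over the lifetime of the structure. All answers are correct, and if $\mathcal R$ is good then no query aborts.
\end{theorem}

\begin{proof}
To find $D_i(Z)$, start from $V_i$ and process the vertices of $Z$ in turn. Suppose we hold the record of $C=D_i(Z')$ for a prefix $Z'$ of the list, and $x$ comes next. Read $\sigma(C\setminus N(x))$ from this record and search for it in the trie. If it is absent, create a record for the residue $C\setminus N(x)$.

Let $C'$ be the residue found or created. Check that $|C'|=|C\setminus N(x)|$ and that no vertex of $Z'+x$ lies in $N(C')$, and abort otherwise. The second check says that $C'\subseteq D_i(Z'+x)$, so together they prove $C'=D_i(Z'+x)$. If $\mathcal R$ is good, equal sketches imply equal residues, and the checks succeed. In any case, records of one color have distinct sketches, so there are at most $M$ of them.

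We run the tasks in sweeps, in each of which every unfinished task makes one trie search. When a sketch is absent we insert it at once, with the bit vector of its residue. At the end of the sweep we complete all the new records by Lemma~\ref{lem:batch}, and then perform the checks. There are $\Ot(n)$ sweeps, each with $\Ot(1)$ matrices. Apart from creating records, a task spends $\Ot(1)$ time per sweep.
\end{proof}

We will use two further operations.

\paragraph{Sampling a difference.}
Suppose we hold records for \emph{nested} residues $C'\subseteq C$ of one color class, and let $U=(C\setminus C')\setminus N(x)$. Subtracting the data for $C'\setminus N(x)$ from the data for $C\setminus N(x)$ gives $|U|$ and $\sigma(U)$. Thus we can decide exactly whether $U$ is empty. Membership in $U$ can be tested in constant time. Let $\sample(U)$ be the set of those coordinates of $\sigma(U)$ that are vertices of $U$. It is short, takes time $\Ot(1)$ to find, and contains every vertex isolated from $U$. If $U$ is nonempty but its sample is empty, we abort; this cannot occur when $\mathcal R$ is good.

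\paragraph{Finding a core.}
A \emph{core} of an independent set $W$ is an inclusion-minimal $\Gamma\subseteq W$ with $N(\Gamma)=N(W)$. Each member of a core has a neighbor adjacent to no other member. Choose one such neighbor per member. The chosen edges whose outer ends have a given color form an induced matching, so $|\Gamma|\le k\log M$.

To compute a core, insert the vertices of $W$ one at a time. After each insertion, pass through the current list and delete each vertex whose removal leaves all $k$ residues unchanged. We abort if more than $k\lambda$ vertices remain, which cannot occur when $\lambda\ge\log M$. The computation makes $\Ot(n)$ queries, all on short lists.

\section{Colored Independent Sets}

We now show how to decide in time $\Ot(1)$ whether a pair $(S,x)$ of stage $c$ is productive. We assume that cores $\Gamma_1,\dots,\Gamma_c$ of $S_1,\dots,S_c$ are available; they are computed once for $S$ and shared by all $x$. Since $S$ is maximal in $G_c$, we have $S_i=D_i(\Gamma_1\cup\dots\cup\Gamma_c)$ for $i\le c$. So each $S_i$ is a residue, and a query gives its record.

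Let $T=S\setminus N(x)$. For $Z\subseteq S$ and $i<c$ define
\[
F_i(Z)=(D_i(Z)\setminus S_i)\setminus N(x).
\]
This is the set of vertices of color $i$ that lie outside $T$ and have no neighbor in $Z+x$. The pair is productive exactly when $F_i(T)=\emptyset$ for all $i<c$. Because $S_i\subseteq D_i(Z)$, we can sample $F_i(Z)$ whenever $Z$ is short.

The set $T$ may be long, and it need not contain the cores of $S$. In the spirit of Clarkson's algorithm for linear programming~\cite{Cla}, we grow a short subset $Y\subseteq T$ that can stand in for it. When some $z\in F_i(Y)$ remains, we would like either to add neighbors of $z$ in $T$ to $Y$, or to learn that there are none. The difficulty is that $T\cap N(z)$ depends on three objects, $S$, $x$ and $z$, while a record only has data for a residue and one vertex.

We get around this by changing $z$. We temporarily add whole cores $\Gamma_i$ to $Y$, even though they may contain neighbors of $x$. A vertex $z$ of color $i$ stays undominated when $\Gamma_i$ is added. Once no new color offers an undominated vertex, each remaining set $T_i\cap N(z)$ turns out to be a difference that we can sample. Listing~\ref{lst:test} gives the procedure.

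\begin{lstlisting}[float=t,caption={Testing whether a pair of stage $c$ is productive.},label=lst:test]
def test($S$, $x$):
    $Y=\Gamma_c$
    repeat $k^2\lambda(1+\lfloor\log n\rfloor)+1$ times:
        $J=\emptyset$; $Z=Y$
        while $F_i(Z)\ne\emptyset$ for some $i<c$ with $i\notin J$:
            $z$ = any vertex of $\sample(F_i(Z))$
            $J=J+i$; $Z=Z\cup\Gamma_i$
        if $J=\emptyset$:
            return productive, with the records of $D_i(Y+x)$ for $i<c$
        for each $i<c$ with $i\notin J$:
            $U_i=(D_i(Z)\setminus D_i(Z+z))\setminus N(x)$    # size and sketch only
        if all these $U_i$ are empty:
            return not productive
        $Y=Y\cup\sample(U_i)$ for one nonempty $U_i$
    abort
\end{lstlisting}

\begin{lemma}
\label{lem:test}
The test makes $\Ot(1)$ queries and does $\Ot(1)$ other work. Unless it aborts, its answer is correct, and for a productive pair it returns the records of $T_1,\dots,T_{c-1}$.
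\end{lemma}

\begin{proof}
The outer loop has $\Ot(1)$ rounds, the inner loop has at most $k$ iterations, and all cores and samples are short. This gives the cost bounds.

We show that $\Gamma_c\subseteq Y\subseteq T$ throughout. This holds initially, because $x$ has no neighbor of its own color $c$. If $J$ is empty after the inner loop, then $F_i(T)\subseteq F_i(Y)=\emptyset$ for all $i<c$, and the pair is productive. In this case $D_i(Y+x)=S_i\setminus N(x)=T_i$.

Otherwise consider the final values of $z$, $J$ and $Z$. We have $Z\subseteq S$ and $z\notin S\cup N(x)$. When $z$ was chosen it had no neighbor in $Z$, and afterwards only vertices of its own color were added. Thus $Z+z$ is independent, and the queries on it are legal. Since $Z$ contains $\Gamma_j$ for each $j\in J+c$, the vertex $z$ has no neighbor in $S_j$ for these colors.

For every other color $i<c$, the inner loop ended with $F_i(Z)=\emptyset$. This says that $D_i(Z)\setminus N(x)=T_i$, and hence
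\begin{equation}
\label{eq:U}
U_i=T_i\cap N(z).
\end{equation}
If all these sets are empty, then $z$ has no neighbor in $T+x$, and the pair is not productive. If not, the vertices added to $Y$ belong to $T$.
\end{proof}

It remains to show that the test does not run out of rounds. We have little control over which vertices $z$ it finds, so the argument must work for any sequence of them.

\begin{lemma}
\label{lem:rounds}
If $\lambda\ge\log M$ and $\mathcal R$ is good, the test does not abort.
\end{lemma}

\begin{proof}
No query or sampling operation aborts. To each round that enlarges $Y$, assign a \emph{type} consisting of the color of its final vertex $z$, the chosen color $i$, and the number $\lfloor\log|U_i|\rfloor$. There are at most $k^2(1+\lfloor\log n\rfloor)$ types, so it suffices to show that no type occurs $\lambda+1$ times.

Suppose otherwise, and let $z_0,\dots,z_\lambda$ be the final vertices of such rounds, in chronological order. By~\eqref{eq:U}, the sets sampled in these rounds are $W_p=T_i\cap N(z_p)$ for one color $i$. There is an $a\ge1$ with $a\le|W_p|<2a$ for all $p$.

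For $p<q$, the vertex $z_q$ has no neighbor in $\sample(W_p)$, since that sample was already in $Y$ when $z_q$ was chosen. By the third condition of goodness,
\[
|W_p\cap W_q|=|W_p\cap N(z_q)|<\frac{|W_p|}{2\lambda}<\frac a\lambda .
\]
So the other $\lambda$ sets together cover fewer than $a$ vertices of any one $W_p$, and we can choose $w_p\in W_p$ lying in none of them. Then $w_p$ is adjacent to $z_q$ exactly when $p=q$. The $w_p$ all have one color, and so do the $z_p$. The edges $w_pz_p$ thus form an induced matching of size $\lambda+1>\log M$, contradicting Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}
\label{thm:chi}
There is a Las Vegas algorithm that lists the maximal independent sets of any graph in expected time
\[
n^{O(1)}+M\,n^{1+\epsilon}\,(\chi\log 2M)^{O(1)},
\]
up to a constant factor, where $\chi$ is the chromatic number. The last exponent is an absolute constant. The algorithm is given neither $M$, nor $\chi$, nor a coloring.
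\end{theorem}

\begin{proof}
First suppose a $k$-coloring is given. For a fixed $\lambda$, draw $\mathcal R$ and run Listing~\ref{lst:basic}, with one task for each set $P$ of the current wave. The task finds cores of $P_1,\dots,P_{c-1}$, obtains $D_c(P)$ by a query on their union, and finds a core of $D_c(P)$. It then tests every pair $(P^+,x)$. By Lemma~\ref{lem:test}, it makes $\Ot(n)$ queries.

A productive test returns the records of the color classes of $P\setminus N(x)$. Distinct records of one color have distinct sketches, so the concatenated sketches identify this set exactly. A trie on these strings tells us in time $\Ot(1)$ whether the set is new. It cannot belong to the initial wave, as it is not maximal in $G_{c-1}$. We write the set out only if it is new.

There are $k$ stages, each with at most $M$ tasks in at most $n+1$ waves. By Theorem~\ref{thm:ds}, the run takes time $\Ot(n^{O(1)}+Mn^{1+\epsilon})$, whatever the random choices. By Lemmas~\ref{lem:gen} and~\ref{lem:test}, a run that does not abort produces the correct list.

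Try $\lambda=1,2,4,\dots$ with fresh randomness, and output the list of the first run that does not abort. Once $\lambda\ge\log(nM)$, a run aborts with probability at most $2^{-\lambda}$, by Lemmas~\ref{lem:good} and~\ref{lem:rounds}. The time bound grows only polynomially with $\lambda$, so the expected total is within a constant factor of the bound for $\lambda=\lceil\log(nM)\rceil$. Since $k\le n$ and $\log M\le n$, this proves the claim with $k$ in place of $\chi$.

If no coloring is given, we compute one along with the list, by divide and conquer. Split the vertices into halves, and recursively color each half with at most $1+\chi\ln n$ colors; a single vertex is trivial. Using disjoint palettes for the halves, list the maximal independent sets of the whole graph as above. Then recolor it by repeatedly choosing the listed set that covers the most uncolored vertices. Each choice covers at least a $1/\chi$ fraction of them, so at most $1+\chi\ln n$ colors are used.

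By Lemma~\ref{lem:count}, every subproblem has at most $M$ maximal independent sets. On a subproblem with $n'$ vertices, each greedy choice takes time $O(Mn')$. The sizes $n'$ at one depth of the recursion sum to at most $n$, so the recursion costs only a further factor of $O(\log n)$.
\end{proof}

\section{Clique-Free Independent Sets}

Graphs without $K_r$ can have chromatic number polynomial in $n$. However, large chromatic number then forces a large induced matching, as Wagon showed~\cite{Wag}, and hence many maximal independent sets. We need the following form of this fact.

\begin{lemma}
\label{lem:wagon}
If $G$ has no $K_r$, where $r\ge2$, then $\chi\le(1+2\log M)^{r-2}$.
\end{lemma}

\begin{proof}
The case $r=2$ is trivial. For $r>2$, put $\theta=1+2\log M$, and let $W$ be the vertex set of an inclusion-maximal induced matching. Then $|W|\le\theta-1$. We have $W\subseteq N(W)$, and by maximality the vertices outside $N(W)$ are independent. For each $w\in W$, the graph induced by $N(w)$ has no $K_{r-1}$ and has at most $M$ maximal independent sets. By induction, $\chi\le1+(\theta-1)\theta^{r-3}\le\theta^{r-2}$.
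\end{proof}

\begin{corollary}
\label{cor:kr}
For fixed $r$, the maximal independent sets of a $K_r$-free graph can be listed in expected time $n^{O(1)}+O\bigl(Mn^{1+\epsilon}(\log 2M)^{O(r)}\bigr)$.
\end{corollary}

Any subgraph-closed family other than the family of all graphs omits some $K_r$, so the corollary applies to it.

We finish with a bound per set that does not mention $M$. Here, and only here, we use a word RAM with bitwise operations. We make the usual assumption that a word can address the stored data, so that the word length $w$ is at least $\log(nM)$.

\begin{lemma}
\label{lem:packed}
On a word RAM, the maximal independent sets of any graph can be listed in time $n^{O(1)}+O(Mn^{2+\epsilon}/b)$, where $b=\min(w,n)$.
\end{lemma}

\begin{proof}
We use the reverse search tree of Makino and Uno~\cite{MU}, whose properties are proved in~\cite[Section~3]{CR}. For independent $Z$, let $\lex(Z)$ be obtained by scanning the vertices in increasing order and adding each one that preserves independence. Write $S_{<x}=S\cap\{1,\dots,x-1\}$ and $Z_x=S_{<x}\setminus N(x)$. The root is $\lex(\emptyset)$. The children of $S$ are the sets $\lex(Z_x+x)$ for those $x\notin S$ such that $\lex(Z_x)=S$ and $Z_x+x$ dominates $\{1,\dots,x\}$. The tree has depth at most $n$ and contains each maximal independent set once.

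The equation $\lex(Z_x)=S$ holds exactly when every $u\notin S$ has a neighbor in $Z_x$ or in $S_{<u}$. For each $x$, the set $N(Z_x)$ is given by one product of a fixed matrix with $\mathbf 1_S$. So the valid vertices $x$ can be found by $n$ products and $O(n^2)$ Boolean operations. The function $\lex$ is also computed by $O(n^2)$ Boolean operations.

By Lemma~\ref{lem:batch}, each of these two computations can be done for $n^\beta$ inputs by a Boolean circuit of size $O(n^{\beta+2+\epsilon})$, constructible in polynomial time. We evaluate $b$ copies of the circuit at once, one in each bit position of a word. Packing and unpacking take $O(n)$ time per set. Traversing the tree level by level leaves only $O(n)$ incomplete batches.
\end{proof}

\begin{theorem}
\label{thm:subq}
There is an absolute constant $\gamma>0$ such that, for every fixed $r$, the maximal independent sets of a $K_r$-free graph can be listed on a word RAM in expected time $n^{O(1)}+O(Mn^{2-\gamma/r})$.
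\end{theorem}

\begin{proof}
Let $a=O(r)$ be the exponent of $\log2M$ in Corollary~\ref{cor:kr}; it does not depend on $\epsilon$. Put $\delta=1/(a+1)$ and $\epsilon=\delta/2$. Alternate steps of that algorithm and the algorithm of Lemma~\ref{lem:packed}, and output the list of whichever finishes first. If $\log M\le n^\delta$, the first takes expected time $O(n^{1+\epsilon+a\delta})$ per set. Otherwise $b\ge n^\delta$, and the second takes time $O(n^{2+\epsilon-\delta})$ per set. Both exponents equal $2-\delta/2$.
\end{proof}

\section{Conclusions}

We have shown that having many edges does not by itself make maximal independent sets expensive to list. For bipartite graphs, and thus for bicliques and concept lattices, the time per set is close to the time needed to write one down. The same is true for all graphs of bounded clique number, up to factors polylogarithmic in the size of the output.

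We have not obtained truly subquadratic time per set for all graphs. Our bound on the number of residues needs the color classes to be independent. A clique on $q$ vertices with a pendant vertex attached to each has only $q+1$ maximal independent sets, yet independent sets can leave any of the $2^q$ subsets of the clique undominated. Can large cliques be handled in some other way? A second question is whether the powers of $\log M$ in Theorem~\ref{thm:chi} can be removed, as they were for two colors. We do not know a substitute for the keys of Lemma~\ref{lem:keys} even for three colors.

Finally, our results are asymptotic: the degree of the preprocessing polynomial grows quickly as $\epsilon$ shrinks. It would be interesting to list maximal bicliques in truly subquadratic time per output deterministically, or in polynomial space, or without fast matrix multiplication.

\raggedright
\end{document}
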